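# Finite-Buffer Analysis of Network Coding: A Max-Flow Min-Cut Theorem with Memory Independent of Network Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Network coding attains the min-cut bound for multicast, but the known guarantees use a field size, block length or batch size that grows with the network, and relay memory grows with it. In this paper, this growth is shown to be unnecessary. Relays with $B$ bits of memory deliver a fraction $1-\epsilon$ of the min-cut to every sink, where $B$ depends on $\epsilon$ and on local link parameters, but not on the number of nodes, hops or sinks. The result covers wireline networks, wireless networks with packet loss, and deterministic networks with interference. Cycles are allowed, and channel states are known at the sinks. The relative gap $\epsilon$ is $O(\log B/B)$ in general and $O(2^{-B/4})$ for lossless linear networks. For networks with packet loss, its worst-case order is exactly $1/B$, and binary linear coding attains this order. These rates follow from explicit finite-length bounds for one rateless code. In contrast, for every fixed batch size there are lossless networks on which all batched codes achieve an arbitrarily small fraction of the min-cut.

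## I. Introduction

BATS codes [1] were designed so that network coding can run on intermediate nodes that hold only a few packets. Yang, Ng and Yeung [2] determined the finite-length performance of the outer code for a given rank distribution of the batch transfer matrices. This distribution caps the rate, and it can deteriorate as the network grows. On a line of erasure links, the rate of a batched code with fixed inner block length tends to zero with the number of hops [3], [4]. This leaves the question behind the design: can relays with a fixed amount of memory come close to the multicast capacity of arbitrarily large networks?

We first recall what is known. The min-cut bound for multicast is achievable in wireline networks [5], and linear codes suffice [6]. A field with as many elements as there are sinks is enough [7]. At the exact min-cut rate, the alphabet must in general grow with the number of sinks [8]. The guarantee for random linear coding also depends on the number of links [9]. Min-cut theorems hold for wireless networks with packet loss [10], [11], for deterministic networks with interference [12], and for such networks with states known at the sinks [13]. They are proved by fixing the network and letting the relay memory grow.

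Finite buffers have been analyzed for one relay [14], for line networks [15], and for message dissemination [16]. Over a large field, random linear coding with finite buffers attains the min-cut of the time-expanded graph [17]. To our knowledge, no earlier result gives a multicast rate close to the min-cut with a number of memory bits that is uniform over networks.

### A. Summary of results

Our main result is such a uniform bound. Consider networks with bounded degrees, bounded alphabets, and links whose strength is bounded below. We give a rateless code with $B$ bits of memory per relay. In a network of $N$ nodes, a sink with min-cut $h$ fails to decode $K$ bits after $n$ time slots with probability at most
$$2^{-\theta[(1-\epsilon)hn-K-BN/4]}.$$
Here $\theta>0$ and $\epsilon=O(\log B/B)$ do not depend on the size or topology of the network. The size therefore affects only an additive start-up term.

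For lossless linear networks, $\epsilon$ is exponentially small in $B$. For networks with packet loss, we improve the gap to $O(1/B)$ and prove a matching converse for arbitrary relays. We also show that codes which process batches of a fixed size separately cannot guarantee any fixed fraction of the min-cut.

As in [5] and [12], the proof asks which nodes can distinguish two messages. A union bound over all sets of nodes in every block costs a factor $2^N$ per block, which makes the block length depend on $N$. We instead follow one cut backwards in time from the sink. The relay update is reversible, in the manner of a Feistel round, and this forces the cut to change only at its boundary. The cost of enumerating its moves is then a small multiple of its value. The counting is modelled on Peierls' contour argument and is combined with Gallager's fractional-power bound [18].

Two conventions should be noted. The relay maps may vary with the slot, and only the stored data are counted as memory. Also, when the channels are random, the sinks know the channel states, as in [10] and [13]. For linear codes it is enough to know the end-to-end coefficients, as is assumed in [2].

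### B. Paper Organization

Section II describes the networks and the code. Section III bounds the error probability (Theorems 1 and 2) and derives the achievable rates and the expected decoding time (Corollaries 3 and 4). Section IV obtains the $1/B$ law for packet loss (Theorems 5 and 6). Batched codes are treated in Section V (Theorem 7), and Section VI concludes the paper. The longer proofs are in the appendices.

## II. Preliminaries

### A. Notations

We write $\log$ for the binary logarithm and measure entropy in bits. For a set $D$ of nodes, $X_D=(X_v)_{v\in D}$. The expression $P(Y\mid W)$ denotes the conditional probability mass function evaluated at the random pair $(Y,W)$. Symmetric difference is written $\triangle$.

### B. Network Model

A network has a set $V$ of $N$ nodes. The nodes in a nonempty set $\mathcal S$ are *source nodes*, and all of them know a $K$-bit message. The other nodes are *relays*. Each relay $v$ hears a set $I(v)\subseteq V$, and source nodes hear nobody.

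In slot $t$, each node $u$ sends a symbol $X_u(t)$, and node $v$ receives
$$Y_v(t)=g_v\big((X_u(t),\Xi_u(t))_{u\in I(v)}\big),$$
where $g_v$ is a fixed function. The *channel states* $\Xi_u(t)$ take finitely many values. They are independent over $u$ and $t$, and their laws depend only on $u$.

Fix an input distribution $p_u$ for each node. Variables written without a time index have independent inputs $X_u\sim p_u$, independent of $\Xi=(\Xi_u)_{u\in V}$. The network has *local parameters* $(\Delta,a,\rho)$, with $\Delta,a\ge1$ and $\rho>0$, if the following hold:

1. Each node hears at most $\Delta$ nodes and is heard by at most $\Delta$ nodes.
2. Each input and output alphabet has at most $2^a$ letters.
3. $H(Y_v\mid X_{V\setminus\{u\}},\Xi)\ge\rho$ whenever $u\in I(v)\setminus\{v\}$.

Constants in $O(\cdot)$ depend only on these parameters.

A *sink* is a nonempty set $\mathcal T$ of relays whose receptions are recorded and decoded jointly. A *cut* for $\mathcal T$ is a set $D$ with $\mathcal T\subseteq D\subseteq V\setminus\mathcal S$. The value of a cut and the *min-cut* of the sink are
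$$c(D)=H(Y_D\mid X_D,\Xi),\qquad h=h(\mathcal T)=\min_D c(D).$$
The boundary $\partial D$ is the union of
$$\partial_{\rm in}D=\{v\in D: I(v)\not\subseteq D\}\quad\text{and}\quad \partial_{\rm out}D=\bigcup_{v\in D}I(v)\setminus D .$$

**Lemma 1.** *Every cut satisfies $|\partial D|\le\kappa\, c(D)$, where $\kappa=\Delta(\Delta+1)/\rho$.*

*Proof:* See Appendix II. ∎

A code has *buffer size* $B$ if each relay carries at most $B$ bits from one slot to the next and sends a function of those bits. The source encoder and the decoders are not restricted. A rate $R$ is *achievable* for a family of sinks if there are deterministic codes with $K=\lfloor Rn\rfloor$ whose average error probability after $n$ slots tends to zero at every sink.

### C. Encoding at the Source and the Relays

Let $B=2b$. Relay $v$ stores $S_v(t)\in\mathbb F_2^{B}$, starting from $S_v(0)=0$. In slot $t$ it performs three steps:

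1. Compute $(U,W)=A_{v,t}S_v(t-1)$, where $U,W\in\mathbb F_2^b$.
2. Send $X_v(t)=\psi_{v,t}(U)$.
3. Store $S_v(t)=\big(U,\;W+\phi_{v,t}(Y_v(t))\big)$.

A source node with message $w$ sends $\psi_{v,t}(w)$.

All maps are chosen independently at random, as follows:

- $A_{v,t}$ is a uniformly random invertible binary matrix.
- The values of $\psi_{v,t}$ have law $p_v$ and are pairwise independent.
- $\phi_{v,t}(y)-\phi_{v,t}(y')$ is uniform on $\mathbb F_2^b$ whenever $y\ne y'$.

Random tables have the last two properties. Note that the half of the buffer that determines the transmitted symbol is not altered by the reception in the same slot.

### D. Decoding

A sink knows the maps and the channel states. It decodes as soon as only one message is consistent with its receptions, so it never outputs a wrong message. For a fixed message $w$, let $P_{\rm err}(n)$ be the probability, over the maps and the states, that the sink has not decoded after $n$ slots.

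### E. Special Cases: Linear Networks and Packet Networks

A network is *linear* if its alphabets are binary vector spaces, each $g_v$ is linear in the inputs for fixed states, and each $p_u$ is uniform. Then $c(D)$ is the expected rank of the transfer matrix across the cut, and no code achieves a rate above $h$, by the cut-set bound. A linear network is *lossless* if its states are constant.

In a linear network, take $\phi_{v,t}$ to be a uniformly random linear map and $\psi_{v,t}$ a uniformly random affine map. Whether two messages give the same receptions does not depend on the offsets, so these can be dropped. The relays then use only XORs, and decoding is Gaussian elimination. Applying the same maps to every bit position of a packet gives a code whose relays store $B$ packets.

A *packet network* is the following linear network. Each node broadcasts one bit, and $\Xi_u$ is the set of other nodes that receive it. Lost bits are read as zero. The set $I(v)$ consists of the nodes that reach $v$ with positive probability. We require each nonempty value of $\Xi_u$ to have probability either zero or at least $\rho$, where $\rho\le1$. Then condition 3 holds, we can take $a=\Delta$, and
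$$c(D)=\sum_{u\notin D}\Pr\{\Xi_u\cap D\ne\emptyset\}. \tag{1}$$

A wireline network of erasure links becomes a packet network when each link and each destination is regarded as a node. In that case $\rho$ is the smallest delivery probability, and $B$ is the memory per link.

## III. Error Probability of Decoding

In this section we fix a sink $\mathcal T$ and a number $n$ of slots.

### A. Basic Trace Bound

A *trace* $\gamma$ consists of cuts $D_0,\dots,D_n$ with $D_n=\mathcal T$, together with sets $C_t\subseteq\partial_{\rm in}D_t$ and $G_t\subseteq\partial_{\rm out}D_t$ for $1\le t\le n$, such that
$$D_{t-1}\triangle D_t\subseteq C_t\cup G_t .$$
Define
$$m_t=|C_t|+|G_t|,\qquad m(\gamma)=\sum_t m_t,\qquad k(\gamma)=\sum_t\big(|C_t|+|G_t\setminus D_{t-1}|\big).$$
We have $m-k=\sum_t|D_{t-1}\setminus D_t|=|D_0|-|D_n|+\sum_t|D_t\setminus D_{t-1}|$, and $D_t\setminus D_{t-1}\subseteq C_t$. Hence
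$$m(\gamma)\le 2k(\gamma)+N. \tag{2}$$

Using the symbols produced by the message $w$, define
$$\imath_t=-\log P\big(Y_{\partial_{\rm in}D_t\setminus C_t}(t)\,\big|\,X_{D_t\cup G_t}(t),\Xi(t)\big),\qquad \imath(\gamma)=\sum_t\imath_t .$$

**Theorem 1.** *The pairs $(X_V(t),\Xi(t))$ produced by $w$ are independent copies of $(X_V,\Xi)$, and*
$$P_{\rm err}(n)\le\mathbb E\min\{1,2^KZ\},\qquad Z=\sum_\gamma 2^{-bk(\gamma)-\imath(\gamma)}.$$

*Proof:* See Appendix I. The idea is to assign a trace to every confusion of two messages and to bound the probability of each trace. ∎

In that proof, $D_t$ is a set of relays whose buffers are the same under both messages at time $t$. The quantity $\imath(\gamma)$ is the information that crosses this moving cut. The number $k(\gamma)$ counts coincidences in the buffers, each of probability at most $2^{-b}$.

### B. Sum over Traces

Call $(\theta,\nu)$ *admissible* in either of two cases:

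1. $0<\theta\le 1/(a\Delta)$ and $\nu=2\Delta(a\Delta+2)^2$.
2. The network is lossless linear, $\theta=1$ and $\nu=0$.

**Lemma 2.** *For admissible $(\theta,\nu)$ and any sets $J,E\subseteq V$,*
$$\log\mathbb E\big[P(Y_J\mid X_E,\Xi)^\theta\big]\le-\theta H(Y_J\mid X_E,\Xi)+\nu\theta^2|J|.$$

*Proof:* See Appendix II. ∎

For $\beta>0$, let
$$\epsilon(\theta,\beta)=\kappa\Big(\nu\theta+\frac{3\cdot 2^{a-\beta/2}}{\theta}\Big).$$

**Lemma 3.** *If $(\theta,\nu)$ is admissible and $\epsilon=\epsilon(\theta,\beta)\le1$, then*
$$\mathbb E\sum_\gamma 2^{-\beta k(\gamma)-\theta\imath(\gamma)}\le 2^{\beta N/2-\theta(1-\epsilon)hn}.$$

*Proof:* The outputs in $D\setminus\partial_{\rm in}D$ are functions of $(X_D,\Xi)$, so $c(D)=H(Y_{\partial_{\rm in}D}\mid X_D,\Xi)$. Deleting one output or conditioning on one more input lowers this entropy by at most $a$. Thus $\mathbb E\,\imath_t\ge c(D_t)-am_t$.

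For a fixed trace, the $\imath_t$ are independent. By (2), Lemma 2 and $\theta\le1$, the expectation in the lemma is at most
$$2^{\beta N/2}\sum_\gamma\prod_{t=1}^n 2^{(a-\beta/2)m_t}\;2^{-\theta c(D_t)+\nu\theta^2|\partial D_t|}.$$

Fix $D_t=D$ and sum the $t$-th factor over $(C_t,G_t,D_{t-1})$. Each boundary node either lies outside $C_t\cup G_t$, or lies in it and changes side, or lies in it and does not change side. No other node changes side. The sum is therefore at most
$$\big(1+2\cdot2^{a-\beta/2}\big)^{|\partial D|}\,2^{-\theta c(D)+\nu\theta^2|\partial D|}\le 2^{-\theta(1-\epsilon)c(D)}\le 2^{-\theta(1-\epsilon)h},$$
where we used $\log(1+2x)\le3x$ and Lemma 1. Summing in the order $t=1,\dots,n$ completes the proof. ∎

### C. Error Probability and Achievable Rates

**Theorem 2.** *Let $(\theta,\nu)$ be admissible, and suppose that*
$$\epsilon=\kappa\Big(\nu\theta+\frac{3\cdot2^{a-\theta B/4}}{\theta}\Big)\le1 .$$
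*Then every sink satisfies, for all $K$ and $n$,*
$$P_{\rm err}(n)\le 2^{-\theta[(1-\epsilon)hn-K-BN/4]}. \tag{3}$$

*Proof:* For $0<\theta\le1$ and nonnegative numbers, $\min\{1,x\}\le x^\theta$ and $(\sum_i x_i)^\theta\le\sum_i x_i^\theta$. Theorem 1 then gives
$$P_{\rm err}(n)\le2^{\theta K}\,\mathbb E\sum_\gamma2^{-\theta bk(\gamma)-\theta\imath(\gamma)}.$$
Apply Lemma 3 with $\beta=\theta b$. ∎

**Corollary 3.** *There are constants $c_0$ and $B_0$, depending only on the local parameters, with the following property. For every even $B\ge B_0$, every network with these parameters, and every family of sinks, buffer size $B$ achieves all rates below*
$$\Big(1-c_0\frac{\log B}{B}\Big)\min_{\mathcal T}h(\mathcal T).$$
*For lossless linear networks, the factor can be replaced by $1-3\kappa\,2^{a-B/4}$, for every even $B$.*

*Proof:* Take $\theta=8\log B/B$ in the general case and $\theta=1$ in the lossless linear case. Below the stated rate, (3) tends to zero with $n$. Sum (3) over the at most $2^N$ sinks and average over messages. Some choice of the maps does at least as well as the average over the maps. ∎

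For linear networks, $\min_{\mathcal T}h(\mathcal T)$ is the multicast capacity. For the other networks in our model, it is the rate achieved in [12], [13] with the same input distributions and unlimited memory.

*Remark 1.* Suppose that disjoint groups of source nodes hold independent messages. Consider alternatives that are wrong exactly on a set $J$ of these messages. The remaining source nodes then behave like relays that hear nobody, so (3) applies with the groups in $J$ as the source. A union bound over $J$ achieves the whole cut-set region for the inputs $p_u$, scaled by $1-\epsilon$.

### D. Number of Slots Consumed

The code does not depend on $n$ or on the sinks, so each sink decodes at a time governed by its own min-cut. Let $n^*$ be this time.

**Corollary 4.** *In the setting of Theorem 2, if $(1-\epsilon)h>0$, then*
$$\mathbb E[n^*]\le 1+\frac{K+BN/4+2/\theta}{(1-\epsilon)h}.$$

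*Proof:* We have $\mathbb E[n^*]=\sum_{n\ge0}P_{\rm err}(n)$. Bound each term by the minimum of $1$ and the right side of (3). This bound is nonincreasing in $n$, so its sum is at most one plus its integral over $[0,\infty)$. ∎

### E. Evaluation Example

Consider lossless packet networks with $\Delta=2$. Here $a=2$, $\rho=1$ and $\kappa=6$, so $\epsilon=72\cdot2^{-B/4}$. For $B=64$, Theorem 2 gives
$$P_{\rm err}(n)\le2^{K+16N-0.9989\,hn}.$$
Thus 64 bits per relay and binary linear operations achieve more than 99.8% of the multicast capacity of every such network.

## IV. Networks with Packet Loss

For packet networks, the logarithm in Corollary 3 can be removed.

### A. Achievable Rates

**Theorem 5.** *Consider a packet network and a sink with $h>0$. Let $B\ge B_1(\Delta,\rho)$ be even, and put $s=\lfloor\rho B/32\rfloor$. For every $x>0$,*
$$P_{\rm err}(n)\le 2^{K+BN/4-(1-1/B)x}+\exp\Big(5N-\frac{2\rho}{s}\Big[\Big(1-\frac6s\Big)n-\frac xh\Big]\Big). \tag{4}$$
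*In particular, binary linear coding with buffer size $B$ achieves all rates below*
$$\Big(1-\frac{217}{\rho B}\Big)\min_{\mathcal T}h(\mathcal T).$$

*Proof:* See Appendix III. The idea is to bound all traces at once by a flow built from queues with finite buffers. ∎

### B. Converse

**Theorem 6.** *Consider a line of two erasure links, each with delivery probability $p\in(0,1)$. No code with buffer size $B\ge1$ achieves a rate above*
$$p\Big(1-\frac{1-p}{33B}\Big),$$
*even if all nodes know all channel states in advance.*

*Proof:* Divide time into windows of $\ell=\lceil32B^2/(p(1-p))\rceil$ slots. Let $O_j$ consist of the relay's buffer after window $j$ and everything the sink has received by then. Let $n_1$ and $n_2$ be the numbers of deliveries on the two links in window $j$.

Given the states and $O_{j-1}$, the variable $O_j$ is determined by the $n_1$ bits delivered to the relay. It is also determined by the $n_2$ bits delivered to the sink together with the $B$ buffer bits. So its entropy, conditional on all states, exceeds that of $O_{j-1}$ by at most $\mathbb E\min\{n_1,n_2\}+B$.

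The difference $d=n_1-n_2$ is a sum of independent symmetric variables with values in $\{-1,0,1\}$. Its variance is $\sigma^2=2\ell p(1-p)\ge64B^2$, and $\mathbb Ed^4\le3\sigma^4+\sigma^2\le4\sigma^4$. Hölder's inequality gives $\mathbb E|d|\ge\sigma/2$. Hence
$$\mathbb E\min\{n_1,n_2\}+B=\ell p-\tfrac12\mathbb E|d|+B\le\ell p-B.$$
By Fano's inequality, the rate is at most $p-B/\ell$. Finally, $\ell\le33B^2/(p(1-p))$. ∎

Fix $\Delta$ and $\rho<1$, and take $p=\rho$ in Theorem 6. For large even $B$, the worst relative gap to capacity over all packet networks lies between $(1-\rho)/(33B)$ and $217/(\rho B)$. A buffer of size $\Theta(1/\epsilon)$ is thus necessary and sufficient to guarantee a fraction $1-\epsilon$ of capacity.

## V. Analysis of Batched Codes

The code of Section II carries its buffer forward indefinitely. We now show that processing fixed blocks separately cannot give the same guarantee.

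Consider an acyclic lossless packet network. In a *batched code of length $M$*, each node sends batches of $M$ bits. The $j$-th batch sent by a relay is a function of the $j$-th batches it receives. This function may be nonlinear and may depend on the relay and on $j$. The source and the sinks may use any outer code across batches, and delays are ignored.

**Theorem 7.** *For all integers $M,h\ge1$ and every $\eta>0$, there is an acyclic lossless packet network with $\Delta=2$ in which every sink has min-cut $h$, but no batched code of length $M$ achieves a rate above $1+\eta$.*

*Proof:* Let $f=2^{M2^{hM}}$ be the number of functions from $h$ batches to one batch, and let $r=hf$. A *stage* has $h$ entry nodes and $r$ exit nodes. Each entry is the root of a binary out-tree with $r$ leaves. The $i$-th exit is the root of a binary in-tree that collects the $i$-th leaf of every out-tree.

The entries of the first stage are the source nodes. For every set of $h$ exits of a stage, attach a new stage whose entries are fed by these exits, one each, through binary out-trees. Repeat this for $L$ levels. At the last level, attach a sink of $h$ nodes in place of each new stage.

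The entries of a stage are joined to any $h$ of its exits by node-disjoint paths. Each sink is therefore joined to the source by $h$ node-disjoint paths, and its min-cut is $h$ by (1).

Fix a code and a batch index. Each exit of a stage computes one of $f$ functions of the entries' batches, so some $h$ exits compute the same function. Choose a sink at random by choosing a uniform set of $h$ exits at each level. Let $\pi=1/\binom rh$. With probability at least $1-(1-\pi)^L$, some chosen set computes a single function. In that case, the sink's reception in this batch is determined by $M$ bits. In any case it has at most $hM$ bits.

Summing over batches and averaging over sinks, some sink receives entropy at most $1+h(1-\pi)^L$ per slot. Choose $L$ with $h(1-\pi)^L\le\eta$, and apply Fano's inequality. ∎

The proof uses only the finiteness of the set of possible functions. It therefore also covers linear recoding with a fixed field and a fixed number of packets per batch, whatever the packet length. Random recoding is covered by conditioning on the coefficients. On these same networks, the code of Section III-E achieves more than $0.998h$.

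## VI. Concluding remarks

The relay memory needed to approach the multicast min-cut is determined by local link parameters and the target gap. Network size enters our bounds only through the start-up term.

Several questions remain. We do not know whether the logarithm in Corollary 3 is needed, or whether a fixed buffer can attain the exact capacity of all lossless networks of bounded degree. Our maps vary with the slot, and our decoding cost grows with the network. For lossy networks, we have also not charged for conveying the channel states or coefficient vectors to the sinks.

## Appendix I: Proof of Theorem 1

Fix $w'\ne w$. Run the network with each message, using the same maps and channel states, and mark the second run by primes. The messages are *confused* if $Y'_{\mathcal T}(t)=Y_{\mathcal T}(t)$ for all $t\le n$.

A relay *agrees* at time $t$ if $S'_v(t)=S_v(t)$. It is *quiet* in slot $t$ if $U'=U$ in that slot. Source nodes never agree and are never quiet.

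### A. Joint law of the two runs

The maps of slot $t$ are independent of the past. Given the past, the slot proceeds as follows, with independent choices at different nodes.

1. A relay that agrees at time $t-1$ has $(U',W')=(U,W)$. For any other relay, $(U'-U,W'-W)$ is uniform on the nonzero vectors. Such a relay is quiet with probability $(2^b-1)/(2^{2b}-1)\le2^{-b}$.
2. Each $X_v(t)$ has law $p_v$, whatever happened earlier. If $v$ is quiet, then $X'_v(t)=X_v(t)$. Otherwise $X'_v(t)$ is an independent draw from $p_v$.
3. If $Y'_v(t)=Y_v(t)$, the new buffer difference is $(U'-U,W'-W)$. Otherwise its first half is $U'-U$, and its second half is uniform on $\mathbb F_2^b$.

In particular, the pairs $(X_V(t),\Xi(t))$ are independent copies of $(X_V,\Xi)$. The rules use the past only through the buffer differences. We may therefore draw all these pairs first, and then generate $X'$ and the differences by the same rules. Let $\mathcal F$ denote the collection of these pairs.

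The rules give two further facts:

- (a) A relay that agrees at time $t-1$, or at time $t$, is quiet in slot $t$.
- (b) If $Y'_v(t)=Y_v(t)$, then relay $v$ agrees at time $t$ if and only if it agrees at time $t-1$.

### B. The trace of a confusion

Suppose that the messages are confused. By (b), the nodes of $\mathcal T$ agree at all times up to $n$. Set $D_n=\mathcal T$, and define, for $t=n,\dots,1$,
$$\begin{aligned}
C_t&=\{v\in\partial_{\rm in}D_t: Y'_v(t)\ne Y_v(t)\},\\
G_t&=\{u\in\partial_{\rm out}D_t: u\text{ is quiet in slot }t\},\\
D_{t-1}&=\{u\in D_t\cup\partial_{\rm out}D_t: u\text{ agrees at time }t-1\}.
\end{aligned}$$
Each $D_t$ is a cut whose nodes agree at time $t$. By (a), $D_{t-1}\setminus D_t\subseteq G_t$.

Also by (a), all nodes of $D_t$ are quiet in slot $t$. A node of $D_t\setminus\partial_{\rm in}D_t$ hears only such nodes, so it receives the same symbol in both runs. The same is true of $\partial_{\rm in}D_t\setminus C_t$ by definition. By (b), $D_t\setminus D_{t-1}\subseteq C_t$. We have therefore constructed a trace.

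### C. Probability of a trace

Fix a trace $\gamma$. For the construction to produce $\gamma$, three events must occur in each slot $t$. We bound their probabilities in order, conditional on $\mathcal F$ and on all earlier steps.

First, the nodes of $G_t\setminus D_{t-1}$ must be quiet although they do not agree at time $t-1$. Also, the quiet nodes of $D_t\cup\partial_{\rm out}D_t$ must be exactly $D_t\cup G_t$. By rule 1, this has probability at most $2^{-b|G_t\setminus D_{t-1}|}$.

Second, the receptions on $\partial_{\rm in}D_t\setminus C_t$ must be equal in the two runs. By rule 2, $X'=X$ on $D_t\cup G_t$, and all other inputs heard by these nodes are drawn afresh. The probability is therefore $2^{-\imath_t}$.

Third, every node of $C_t$ must receive different symbols and still agree at time $t$. By rule 3, this has probability at most $2^{-b|C_t|}$.

Multiplying over slots and summing over traces shows that the probability of confusion given $\mathcal F$ is at most $Z$. The collection $\mathcal F$ is the same for all $w'$. A conditional union bound over the $2^K-1$ alternatives completes the proof. ∎

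## Appendix II: Proofs of Several Properties

*Proof of Lemma 1:* Start with the pool $\partial_{\rm out}D$. At step $j$, choose $u_j$ in the pool and $v_j\in D$ that hears it, and remove $I(v_j)$ from the pool. This takes at least $|\partial_{\rm out}D|/\Delta$ steps.

The variables $X_D,Y_{v_1},\dots,Y_{v_{j-1}}$ are functions of $(X_{V\setminus\{u_j\}},\Xi)$. Hence
$$H(Y_{v_j}\mid Y_{v_1},\dots,Y_{v_{j-1}},X_D,\Xi)\ge\rho .$$
The chain rule gives $c(D)\ge\rho|\partial_{\rm out}D|/\Delta$. Finally, $|\partial_{\rm in}D|\le\Delta|\partial_{\rm out}D|$. ∎

*Proof of Lemma 2:* In a lossless linear network, $P(Y_J\mid X_E,\Xi)$ is constant, and the claim is immediate.

For the other case we use the modified logarithmic Sobolev inequality [19, Theorem 6.6]. It states that if $F$ is a function of independent variables, and $F_u$ is any function that does not depend on the $u$-th variable, then
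$$\lambda\mathbb E[Fe^{\lambda F}]-\mathbb E[e^{\lambda F}]\ln\mathbb E[e^{\lambda F}]\le\sum_u\mathbb E\big[e^{\lambda F}\varphi(\lambda(F_u-F))\big], \tag{5}$$
where $\varphi(x)=e^x-x-1$.

Take $F=\ln P(Y_J\mid X_E,\Xi)$. It depends on at most $\Delta|J|$ of the independent pairs $(X_u,\Xi_u)$. For each such $u$, let $J_u$ be the set of nodes in $J$ that hear $u$, and put
$$F_u=\ln P(Y_{J\setminus J_u}\mid X_E,\Xi),\qquad \mathcal G_u=(Y_{J\setminus J_u},X_E,\Xi).$$
Then $F_u$ does not depend on $(X_u,\Xi_u)$, and it is a function of $\mathcal G_u$.

The difference $d_u=F_u-F=-\ln P(Y_{J_u}\mid\mathcal G_u)$ is nonnegative. Since $Y_{J_u}$ takes at most $2^{a\Delta}$ values, $\mathbb E[e^{d_u}\mid\mathcal G_u]\le2^{a\Delta}$. By Markov's inequality, $d_u$ exceeds $a\Delta+x$ with conditional probability at most $e^{-x}$. Thus
$$\mathbb E[d_u^2\mid\mathcal G_u]\le(a\Delta+2)^2.$$
For $0<\lambda\le1/(a\Delta)$, Jensen's inequality gives $\mathbb E[e^{-\lambda d_u}\mid\mathcal G_u]\ge2^{-\lambda a\Delta}\ge1/2$. Hence $\mathbb Ee^{\lambda F_u}\le2\,\mathbb Ee^{\lambda F}$.

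Since $e^{-x}\varphi(x)\le x^2/2$ for $x\ge0$, each summand in (5) is at most
$$\tfrac12\lambda^2\,\mathbb E[e^{\lambda F_u}d_u^2]\le\lambda^2(a\Delta+2)^2\,\mathbb Ee^{\lambda F}.$$
Dividing (5) by $\lambda^2\mathbb Ee^{\lambda F}$ yields
$$\frac{d}{d\lambda}\Big(\frac1\lambda\ln\mathbb Ee^{\lambda F}\Big)\le\Delta(a\Delta+2)^2|J|.$$
The expression in parentheses tends to $\mathbb EF$ as $\lambda\to0$. Integrate up to $\theta$, convert to bits, and use $1/\ln2<2$. ∎

## Appendix III: Proofs about Packet Loss

### A. A line of queues

Consider $L$ links in series, with an unlimited supply of tokens before the first. Each intermediate node holds at most $2s$ tokens and is initially empty. In each slot, each link is *usable* independently with probability $\rho$. A usable link moves one token unless, at the start of the slot, the intermediate node before it is empty or the one after it is full. Let $N_i(t)$ be the number of tokens that have crossed link $i$ by time $t$.

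Long lines of queues with blocking were studied by Martin [20]. We need the following quantitative bound.

**Lemma 4.** *For an integer $s\ge8$ and $\lambda=2/s$,*
$$\mathbb E\,e^{-\lambda N_L(n)}\le\exp\big(5L-\lambda\rho(1-3\lambda)n\big).$$

*Proof:* For $L=1$, this follows from the binomial moment generating function. Let $L\ge2$, and define heights $z_i=N_i+si$. Adjacent heights differ by at most $s$. A usable link is blocked exactly when its height exceeds that of a neighbor by $s$. Put
$$\Phi=\sum_{(i,j):\,|i-j|=1}e^{\lambda(z_i-2z_j)} .$$
Then
$$\frac{\partial\Phi}{\partial z_i}=\lambda e^{-\lambda z_i}\sum_{j:\,|i-j|=1}\chi(z_i-z_j),\qquad\chi(x)=e^{2\lambda x}-2e^{-\lambda x},$$
and $\chi$ is increasing.

After the actual moves of a slot, raise the height of each blocked usable link continuously by one. While $z_i$ is being raised, it exceeds a blocking neighbor by at least $s-1$. It is below its other neighbor, if any, by at most $s+1$. Since
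$$\chi(s-1)\ge e^{3.5}-2>2e^{2.25}\ge-\chi(-s-1),$$
these extra moves do not decrease $\Phi$. After them, every usable link has risen by one. Taking expectations given the past, we get
$$\mathbb E[\Phi(t)\mid\text{past}]\le\Phi(t-1)\,(1-\rho+\rho e^{\lambda})(1-\rho+\rho e^{-2\lambda})\le\Phi(t-1)\,e^{-\lambda\rho(1-3\lambda)} .$$

Now $\Phi(0)\le2L$. The term $(i,j)=(L-1,L)$ shows that $\Phi(n)\ge e^{-\lambda N_L(n)-2(L+1)}$. Since $2Le^{2(L+1)}\le e^{5L}$, the lemma follows. ∎

### B. Proof of Theorem 5

Choose $B_1$ so that $B\ge B_1$ implies $s\ge8$, $B\ge\max\{16\Delta,\Delta^2\}$ and $\epsilon(1/B,B/4)\le1$, with $\nu$ as in the first admissible case.

We first construct a flow. Let $q_u(R)=\Pr\{\Xi_u=R\}$. Form a graph with an arc of capacity $q_u(R)$ from $u$ to a new vertex $(u,R)$, for each nonempty $R$ of positive probability. Add arcs of infinite capacity from $(u,R)$ to the members of $R$. By (1), the minimum cut between $\mathcal S$ and $\mathcal T$ is $h$. The max-flow min-cut theorem gives simple paths $P$ from $\mathcal S$ to $\mathcal T$ with weights $\mu_P$ that sum to $h$ and respect the capacities. We may assume that their interior nodes lie outside $\mathcal S\cup\mathcal T$.

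Run a line of queues on each path. A link that passes through $(u,R)$ is usable in slot $t$ if $\Xi_u(t)=R$ and an independent coin of bias $\rho/q_u(R)$ succeeds. The transmitters on a path are distinct, so each line has the law in Lemma 4.

Given all channel states, average the token movements on $P$ over the coins, multiply by $\mu_P/\rho$, and sum over $P$. The result is a fluid flow with the following properties:

1. In a slot with $\Xi_u(t)=R\ne\emptyset$, node $u$ sends fluid only to $R$. The amount is at most $(q_u(R)/\rho)(\rho/q_u(R))=1$. It sends none if $\Xi_u(t)=\emptyset$.
2. Each relay outside $\mathcal T$ holds at most $2s/\rho\le b/8$ units, because the paths through it have total weight at most one.

Let $F$ be the amount delivered to $\mathcal T$ by time $n$. Then $\rho F/h$ is an average of the numbers of tokens delivered on the lines. Jensen's inequality, Lemma 4 and Markov's inequality give
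$$\Pr\{F<x\}\le\exp\Big(5N-\frac{2\rho}s\Big[\Big(1-\frac6s\Big)n-\frac xh\Big]\Big). \tag{6}$$

We next compare $F$ with an arbitrary trace. In a packet network, $\imath_t$ is the number of nodes outside $D_t\cup G_t$ whose bit reaches $\partial_{\rm in}D_t\setminus C_t$ in slot $t$. Any other node that sends fluid into $D_t$ from outside belongs to $G_t$ or is heard by $C_t$. So at most $\imath_t+|G_t|+\Delta|C_t|$ units enter $D_t$ in that slot.

Consider the amount of fluid in $D_t$ at time $t$, including fluid already delivered. It is zero at $t=0$ and $F$ at $t=n$. Replacing $D_{t-1}$ by $D_t$ adds at most $(b/8)|C_t|$ to it. Using $\Delta\le b/8$ and (2), we obtain
$$F\le\imath(\gamma)+\Big(\frac b8+\Delta\Big)m(\gamma)\le\imath(\gamma)+\frac b2k(\gamma)+\frac{bN}4 .$$

With $\theta=1/B$, it follows that
$$\imath(\gamma)+bk(\gamma)\ge(1-\theta)F-\frac{bN}4+\theta\,\imath(\gamma)+\frac b2k(\gamma).$$
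Therefore
$$Z\le2^{bN/4-(1-\theta)F}\sum_\gamma2^{-\theta\imath(\gamma)-bk(\gamma)/2}.$$
By Lemma 3 with $\beta=b/2$, the last sum has expectation at most $2^{bN/4}$. Theorem 1 now gives
$$P_{\rm err}(n)\le\Pr\{F<x\}+2^{K+bN/2-(1-\theta)x},$$
which together with (6) proves (4).

Take $x$ proportional to $n$, with $x/n$ just below $(1-6/s)h$. Both terms of (4) then tend to zero at any rate below $(1-1/B)(1-6/s)h$. Since $s\ge8$, we have $s\ge\rho B/36$, so $1/B+6/s\le217/(\rho B)$. Deterministic maps that serve all sinks are obtained as in Corollary 3. ∎

## References

[1] S. Yang and R. W. Yeung, "Batched sparse codes," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[2] S. Yang, T.-C. Ng, and R. W. Yeung, "Finite-length analysis of BATS codes," arXiv:1312.4811.

[3] U. Niesen, C. Fragouli, and D. Tuninetti, "On capacity of line networks," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[4] J. Wang, S. Yang, Y. Dong, and Y. Zhang, "On achievable rates of line networks with generalized batched network coding," arXiv:2105.07669.

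[5] R. Ahlswede, N. Cai, S.-Y. R. Li, and R. W. Yeung, "Network information flow," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[6] S.-Y. R. Li, R. W. Yeung, and N. Cai, "Linear network coding," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[7] S. Jaggi *et al.*, "Polynomial time algorithms for multicast network code construction," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[8] A. Rasala Lehman and E. Lehman, "Complexity classification of network information flow problems," in *Proc. SODA*, 2004.

[9] T. Ho *et al.*, "A random linear network coding approach to multicast," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[10] A. F. Dana, R. Gowaikar, R. Palanki, B. Hassibi, and M. Effros, "Capacity of wireless erasure networks," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

[11] D. S. Lun, M. Médard, R. Koetter, and M. Effros, "On coding for reliable communication over packet networks," *Physical Communication*, vol. 1, 2008.

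[12] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[13] S. H. Lim, Y.-H. Kim, and S.-Y. Chung, "Deterministic relay networks with state information," in *Proc. IEEE ISIT*, 2009.

[14] D. S. Lun, P. Pakzad, C. Fragouli, M. Médard, and R. Koetter, "An analysis of finite-memory random linear coding on packet streams," in *Proc. WiOpt*, 2006.

[15] B. N. Vellambi, N. Torabkhani, and F. Fekri, "Throughput and latency in finite-buffer line networks," arXiv:1012.2628.

[16] B. Haeupler and M. Médard, "One packet suffices: Highly efficient packetized network coding with finite memory," arXiv:1102.3204.

[17] B. Haeupler, M. Kim, and M. Médard, "Optimality of network coding with buffers," in *Proc. IEEE ITW*, 2011.

[18] R. G. Gallager, "A simple derivation of the coding theorem and some applications," *IEEE Trans. Inf. Theory*, vol. 11, 1965.

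[19] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013.

[20] J. B. Martin, "Large tandem queueing networks with blocking," *Queueing Systems*, vol. 41, 2002.
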